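\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[top=30mm, bottom=30mm, left=27mm, right=27mm]{geometry}
\usepackage{enumerate}

\newcommand{\gap}{\operatorname{gap}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\ZZZ}{\mathbb{Z}_{\geq 0}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}

\title{A short proof of Janzer's theorem on projections of antichains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A weak antichain is a subset of $\ZZ^n$ in which no point exceeds another in every coordinate. Answering a question of Engel, Mitsis, Pelekis and Reiher, Janzer found, for each $m$, a weak antichain of size $m$ for which the total size of the $(n-1)$-dimensional projections is least. We give a short, self-contained proof of his theorem. It consists of one compression and one exchange argument, applied to weak antichains and to arbitrary finite sets at the same time.
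\end{abstract}

\section{Introduction}

A set $A\subseteq\ZZ^n$ is a \emph{weak antichain} if, for any $x,y\in A$, there is an index $i$ with $x_i\geq y_i$. Let $\pi_i\colon\ZZ^n\to\ZZ^{n-1}$ be the map that deletes coordinate $i$, and for finite $A\subseteq \ZZ^n$ put
\[
\sigma(A)=\sum_{i=1}^n|\pi_i(A)|,\qquad \gap(A)=\sigma(A)-|A|.
\]
In their study of antichains in $[0,1]^n$, Engel, Mitsis, Pelekis and Reiher established the following inequality and raised the problem of sharpening it.

\begin{theorem}[Engel, Mitsis, Pelekis and Reiher \cite{EMPR}]\label{thm:EMPR}
Every finite weak antichain in $\ZZ^n$ has non-negative gap.
\end{theorem}

\begin{question}[\cite{EMPR}]
What is the minimum $g(n,m)$ of the gaps of the $m$-point weak antichains in $\ZZ^n$?
\end{question}

Janzer \cite{Janzer} gave a complete answer. Let $X_n$ consist of the points of $\ZZZ^n$ with at least one zero coordinate; all of its subsets are weak antichains. To compare two distinct points of $X_n$, discard the coordinates in which they agree and find the largest remaining entry, breaking ties in favour of the larger index. The point to which this entry belongs is declared to be the later one. This is the \emph{balanced order}, and we denote it by $<$.

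\begin{theorem}[Janzer \cite{Janzer}]\label{thm:exact}
Let $n\geq 2$ and $m\geq 0$. The first $m$ points of $X_n$ in the balanced order form a weak antichain whose gap is $g(n,m)$. In particular, for each $N\geq 1$, no weak antichain of size $N^n-(N-1)^n$ has a smaller gap than $A_N=X_n\cap\{0,\dots,N-1\}^n$.
\end{theorem}

He also found the rate of growth of $g(n,m)$.

\begin{theorem}[Janzer \cite{Janzer}]\label{thm:asymptotic}
Let $n\geq 2$. For all $m\geq 1$ we have $g(n,m)\geq\binom n2 (m/n)^{(n-2)/(n-1)}$, and the ratio of the two sides tends to $1$ as $m\to\infty$.
\end{theorem}

Our purpose is to give a simpler proof of Theorem~\ref{thm:exact}. The proof in \cite{Janzer} first turns a weak antichain into a down-set in $X_n$, using two kinds of compression and passing through a larger class of `layer-decomposable' sets. It then applies a third kind of compression. To control this one, it solves a second extremal problem, about the number of points with positive coordinates that a down-set in $X_n$ encloses.

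We keep Janzer's first and third compressions, combined into a single operation, and his plan of finishing with an exchange of points. Two observations remove the rest. First, after one compression all slices but the bottom one are weak antichains, so the induction hypothesis applies at once and no preliminary reduction is needed. Second, the bottom slice can be handled by minimising the \emph{same} function $\sigma$ over arbitrary sets, and the same two lemmas solve both problems. The solution for arbitrary sets is known. It goes back to the edge-isoperimetric inequality of Bollob\'as and Leader \cite{BL} (see also Ahlswede and Bezrukov \cite{AB}), and was stated for projections and reproved by Lev and Rudnev \cite{LR}. We do not assume it, although our final move of a column of points is a rearrangement of the kind used in that literature.

The proof of Theorem~\ref{thm:exact} occupies Sections~\ref{sec:slices} and~\ref{sec:exact} and uses no outside results. Section~\ref{sec:asymptotic}, which may be skipped, derives Theorems~\ref{thm:EMPR} and~\ref{thm:asymptotic} from the lemma of Section~\ref{sec:slices}.

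\section{Compressing in one direction}\label{sec:slices}

By translating, we may assume that all our finite sets lie in $\ZZZ^n$. A \emph{line} will always be parallel to a coordinate axis, so $\sigma(A)$ is the number of lines meeting $A$. (Thus $\sigma(A)=1$ for non-empty $A\subseteq\ZZ$.) A \emph{down-set} is a subset of $\ZZZ^n$ closed under decreasing coordinates within $\ZZZ^n$. If a line in direction $i$ meets a down-set $D$, then it contains exactly one $x\in D$ with $x_i=0$. So, writing $z(x)$ for the number of zero coordinates of $x$, we have
\begin{equation}\label{eq:zeros}
\sigma(D)=\sum_{x\in D}z(x)\qquad\text{for every finite down-set }D.
\end{equation}

Let $n\geq 2$, fix a direction $j$, and write $(u,a)$ for the point $x$ with $\pi_j(x)=u$ and $x_j=a$. The \emph{slices} of a finite set $A\subseteq\ZZZ^n$ are the sets $S_a=\{u:(u,a)\in A\}$, for $a\geq 0$. Counting the lines in direction $j$ separately from the others gives
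\begin{equation}\label{eq:slices}
\sigma(A)=\Bigl|\bigcup_{a\geq 0}S_a\Bigr|+\sum_{a\geq 0}\sigma(S_a).
\end{equation}
On each line in direction $j$ that meets $A$, move the lowest point of $A$ down to height $0$. The resulting set has slices $P,L_1,L_2,\dots$, where
\[
P=\bigcup_{a\geq 0}S_a\qquad\text{and}\qquad L_a=S_a\cap(S_0\cup\dots\cup S_{a-1})\subseteq P.
\]
This is the first compression of \cite{Janzer}, which builds on the bottom layers of \cite{EMPR}. Parts (i) and (ii) below are essentially in \cite{Janzer}; part (iii) is what lets us use induction directly.

\begin{lemma}\label{lem:slices}
With the notation above, the following hold.
\begin{enumerate}[(i)]
\item $|A|=|P|+\sum_{a\geq 1}|L_a|$.
\item $\sigma(A)\geq |P|+\sigma(P)+\sum_{a\geq 1}\sigma(L_a)$.
\item If $A$ is a weak antichain, then each $L_a$ is a weak antichain in $\ZZ^{n-1}$.
\end{enumerate}
\end{lemma}

\begin{proof}
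Part (i) holds because moving the points does not change their number.

For (ii), take a line in $\ZZ^{n-1}$ that meets $P$, and let $b$ be least such that it meets $S_b$. If it meets $L_a$, then $a>b$ and it meets $S_a$. So it meets more of the sets $S_a$ than of the sets $L_a$. Summing over these lines gives $\sum_{a\geq 0}\sigma(S_a)\geq\sigma(P)+\sum_{a\geq 1}\sigma(L_a)$, and we apply \eqref{eq:slices}.

For (iii), suppose that $u,v\in L_a$ and $u_k<v_k$ for all $k$. Then $A$ contains $(v,a)$, and it contains $(u,b)$ for some $b<a$. So $A$ is not a weak antichain.
\end{proof}

\section{The asymptotic result}\label{sec:asymptotic}

Subtracting (i) from (ii) in Lemma~\ref{lem:slices}, we obtain
\begin{equation}\label{eq:gap}
\gap(A)\geq\sigma(P)+\sum_{a\geq 1}\gap(L_a).
\end{equation}
Weak antichains in $\ZZ$ have gap $0$, so Theorem~\ref{thm:EMPR} follows by induction, using (iii). The next argument is a condensed form of the calculation in \cite{Janzer}. It uses the Loomis--Whitney inequality \cite{LW}, which says that $|P|^{d-1}\leq\prod_{i=1}^d|\pi_i(P)|$ for every finite $P\subseteq\ZZ^d$ with $d\geq 2$.

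\begin{proof}[Proof of Theorem~\ref{thm:asymptotic}]
Let $A$ be a weak antichain of size $m=nt^{n-1}$, where $t>0$ is real. We show by induction on $n$ that $\gap(A)\geq\binom n2t^{n-2}$. For $n=2$, \eqref{eq:gap} gives $\gap(A)\geq 1$.

For $n\geq 3$, define $s>0$ by $\sigma(P)=(n-1)s^{n-2}$. The Loomis--Whitney and AM--GM inequalities give $|P|\leq s^{n-1}$. If $L_a$ is non-empty, write $|L_a|=(n-1)r^{n-2}$ with $r>0$. Then $r\leq s$, since $|L_a|\leq\sigma(L_a)\leq\sigma(P)$, so by induction
\[
\gap(L_a)\geq\binom{n-1}{2}r^{n-3}\geq\frac{n-2}{2s}|L_a|.
\]
Now \eqref{eq:gap}, Lemma~\ref{lem:slices}(i) and the AM--GM inequality yield
\[
\gap(A)\geq(n-1)s^{n-2}+\frac{n-2}{2s}\bigl(nt^{n-1}-s^{n-1}\bigr)
=\frac n2\Bigl(s^{n-2}+(n-2)\frac{t^{n-1}}{s}\Bigr)\geq\binom n2t^{n-2}.
\]

For the upper bound, let $N$ be least with $|A_N|\geq m$, so that $m\sim nN^{n-1}$. Deleting maximal points of $A_N$ one at a time produces a down-set of size $m$, and by \eqref{eq:zeros} no deletion increases the gap. Hence $g(n,m)\leq\gap(A_N)=nN^{n-1}-N^n+(N-1)^n\sim\binom n2N^{n-2}$.
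\end{proof}

\section{The exact result}\label{sec:exact}

The rule defining the balanced order makes sense on all of $\ZZZ^n$, where it gives the cube order of \cite{BL,LR}. As is usual for colexicographic orders, we encode it in binary. Define the \emph{weight} of a point and of a finite set by
\[
w(x)=\sum_{k=1}^n2^{nx_k+k},\qquad w(A)=\sum_{x\in A}w(x).
\]
The exponents $na+k$, for $1\leq k\leq n$, order the pairs $(a,k)$ first by $a$ and then by $k$. So comparing binary expansions shows that $x<y$ if and only if $w(x)<w(y)$. In particular, $<$ is a total order, and the initial segments of $\ZZZ^n$ and of $X_n$ are down-sets. It is also clear from the rule that $(u,a)<(v,a)$ if and only if $u<v$, whichever direction $j$ is used.

We prove the following statement by induction on $n$.

\begin{theorem}\label{thm:both}
Let $n\geq 1$ and let $A\subseteq\ZZZ^n$ be finite. Suppose that either
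\begin{enumerate}[(a)]
\item $Y_n=\ZZZ^n$, or
\item $Y_n=X_n$ and $A$ is a weak antichain.
\end{enumerate}
Then the initial segment $I$ of $Y_n$ of size $|A|$ satisfies $\sigma(I)\leq\sigma(A)$.
\end{theorem}

We treat the two cases together, with $Y_{n-1}$ meaning $\ZZZ^{n-1}$ in case (a) and $X_{n-1}$ in case (b). In both cases, and in any direction, the slices of $Y_n$ are $\ZZZ^{n-1},Y_{n-1},Y_{n-1},\dots$. Call a subset of $Y_n$ \emph{$j$-compressed} if each of its slices in direction $j$ is an initial segment of the corresponding slice of $Y_n$.

\begin{lemma}\label{lem:compress}
Let $n\geq 2$, and assume both cases of Theorem~\ref{thm:both} in dimension $n-1$. Let $A$ and $Y_n$ be as in that theorem. For each $j$ there is a $j$-compressed set $A'\subseteq Y_n$ with $|A'|=|A|$ and $\sigma(A')\leq\sigma(A)$. If $A\subseteq Y_n$, then moreover $A'=A$ or $w(A')<w(A)$.
\end{lemma}

\begin{proof}
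Form the sets $P,L_1,L_2,\dots$ in direction $j$. Let $J$ be the initial segment of $\ZZZ^{n-1}$ of size $|P|$, let $I_a$ be the initial segment of $Y_{n-1}$ of size $|L_a|$, and let $A'$ have slices $J,I_1,I_2,\dots$. Then $A'$ is a $j$-compressed subset of $Y_n$ of size $|A|$. If $A\subseteq Y_n$, then $A'$ arises by moving some points down and then replacing each slice by an initial segment of the corresponding slice of $Y_n$. Each of these two steps either changes nothing or decreases the weight.

By the induction hypothesis and Lemma~\ref{lem:slices}(iii), we have $\sigma(J)\leq\sigma(P)$ and $\sigma(I_a)\leq\sigma(L_a)\leq\sigma(P)$. Let $I$ be the longest of the $I_a$. By \eqref{eq:slices},
\[
\sigma(A')=|P|+|I\setminus J|+\sigma(J)+\sum_{a\geq 1}\sigma(I_a).
\]
So by Lemma~\ref{lem:slices}(ii) it is enough to check that
\[
|I\setminus J|+\sigma(J)\leq\sigma(P).
\]
This is immediate if $I\subseteq J$. Otherwise, as $|I|\leq|J|$, we are in case (b). Then $I$ and $J\cap X_{n-1}$ are both initial segments of $X_{n-1}$, and so $J\cap X_{n-1}\subseteq I$. Thus $I$ contains every point of $J$ that has a zero coordinate, and each point of $I\setminus J$ has a zero coordinate as well. By \eqref{eq:zeros}, $|I\setminus J|+\sigma(J)\leq\sigma(I)\leq\sigma(P)$.
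\end{proof}

\begin{lemma}\label{lem:exchange}
Let $n\geq 2$, and let $A\subseteq Y_n$ be finite and $j$-compressed for all $j$. If $A$ is not an initial segment of $Y_n$, then there is a set $A'\subseteq Y_n$ with $|A'|=|A|$, $\sigma(A')\leq\sigma(A)$ and $w(A')<w(A)$.
\end{lemma}

\begin{proof}
The hypothesis says that
\begin{equation}\label{eq:compressed}
\text{if $u\in Y_n$ and $v\in A$ agree in some coordinate and $u<v$, then $u\in A$.}
\end{equation}
In particular, $A$ is a down-set. Let $x$ be the first point of $Y_n\setminus A$ and let $y$ be the last point of $A$, so that $x<y$. By \eqref{eq:compressed} they differ in every coordinate, so there is an $i$ such that $nx_k+k<ny_i+i$ for all $k$. Put $t=y_i$. Then $x_i<t$, and $x_k\leq t$ for all $k$. Also, for $u,v\in\ZZZ^n$,
\begin{equation}\label{eq:earlier}
\text{if $u_i<t=v_i$ and $u_k\leq x_k$ for all $k\neq i$, then $u<v$,}
\end{equation}
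because $w(u)<2^{nt+i}\leq w(v)$.

We claim that $y_j<x_j$ for all $j\neq i$. If not, then lowering coordinate $j$ of $y$ to $x_j$ gives a point of $A$ that agrees with $x$ in a coordinate and, by \eqref{eq:earlier}, comes after $x$. This contradicts \eqref{eq:compressed}. In particular, $x_i$ is the only coordinate of $x$ that can be zero.

If $z(x)\leq z(y)$, take $A'=(A\setminus\{y\})\cup\{x\}$. This has smaller weight than $A$. It is a down-set by the choice of $x$ and $y$, so $\sigma(A')\leq\sigma(A)$ by \eqref{eq:zeros}.

Otherwise $x_i=0$ and $z(y)=0$, so $Y_n=\ZZZ^n$. In this case we move a whole column. Fix $j\neq i$, write $e_1,\dots,e_n$ for the standard basis, and put
\[
R=\{y-ae_j:0\leq a\leq y_j\},\qquad R'=\{x+ae_i:0\leq a\leq y_j\},\qquad A'=(A\setminus R)\cup R'.
\]
As $A$ is a down-set, it contains $R$ and is disjoint from $R'$, so $|A'|=|A|$. Since $y_j<x_j\leq t$, \eqref{eq:earlier} shows that every point of $R'$ precedes every point of $R$, so $w(A')<w(A)$.

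Finally, we count lines. Since $y$ is the last point of $A$, the line through $y$ in direction $j$ meets $A$ exactly in $R$, and it misses $A'$. On the other hand, let $u\in R'$ and $k\neq i$. The point $u-u_ke_k$ precedes $te_i\in A$ by \eqref{eq:earlier} and agrees with it in coordinate $k$, so it lies in $A$ by \eqref{eq:compressed}. Hence the only line that can meet $A'$ without meeting $A$ is the line through $x$ in direction $i$. We have lost at least one line and gained at most one, so $\sigma(A')\leq\sigma(A)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:both}]
The case $n=1$ is trivial; note that $X_1=\{0\}$ and that a weak antichain in $\ZZ$ has at most one point. Let $n\geq 2$. By Lemma~\ref{lem:compress}, there is a set $I\subseteq Y_n$ with $|I|=|A|$ and $\sigma(I)\leq\sigma(A)$. Choose such a set of least weight. Subsets of $X_n$ are weak antichains, so Lemma~\ref{lem:compress} applies to $I$ in either case, and shows that $I$ is $j$-compressed for all $j$. By Lemma~\ref{lem:exchange}, $I$ is an initial segment of $Y_n$.
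\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exact}]
The first assertion is case (b) of Theorem~\ref{thm:both}. The second follows because $A_N=\{x\in X_n:w(x)<2^{nN+1}\}$ is an initial segment of $X_n$ of size $N^n-(N-1)^n$.
\end{proof}

\end{document}
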